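\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem*{Theor}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{Conjec}{Conjecture}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\mmod}{{\rm mod}\,}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\gd}{{\rm gl.dim}\,}
\newcommand{\Tot}{{\rm Tot}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Yoneda algebras of acyclic idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field, $A$ a basic finite dimensional $k$-algebra and $e$ an idempotent of $A$. Put $\Gamma=(1-e)A(1-e)$, and let $Y(e)$ be the Yoneda algebra of the top of $eA$. Ingalls and Paquette conjectured that $Y(e)$ has finite global dimension whenever $A$ and $\Gamma$ do and the Ext-quiver of $e$ has no oriented cycle. This is known when the quiver has one vertex. We show that it fails for every acyclic quiver with more vertices, over every field. In fact, when the simple modules concerned have endomorphism ring $k$, we characterize the graded algebras that occur as $Y(e)$ under the hypotheses of the conjecture. As an application, every finite dimensional positively graded algebra whose degree zero part is a product of copies of $k$ is at once an idempotent subalgebra and a quotient of such a $Y(e)$.
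\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $A$ a basic finite dimensional $k$-algebra. A natural way of studying the homological dimensions of $A$ is to argue by induction on the number of simple modules. For an idempotent $e$, the algebra $\Gamma=(1-e)A(1-e)$ retains all the simple $A$-modules except the summands of $S_e=eA/e\,\rad A$. The difficulty is that finiteness of the global dimension does not pass from $A$ to $\Gamma$: Auslander \cite{Aus} has shown that every finite dimensional algebra is an idempotent subalgebra of an algebra of finite global dimension. Conditions under which the two algebras can be compared were given by Auslander, Platzeck and Todorov \cite{APT} and by Fuller and Saor\'in \cite{FS}. For the finitistic dimension, see also \cite{BP}.

\medskip

Ingalls and Paquette approached this problem through the Yoneda algebra
$$Y(e)=\textstyle\bigoplus_{i\ge 0}\Ext^i_A(S_e,S_e).$$
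For $e$ primitive and $k$ algebraically closed, they proved in \cite{IP1} that if $A$ and $\Gamma$ have finite global dimension, then $Y(e)=k$. For any $e$, they proved in \cite{IP2} that if $Y(e)$ is finite dimensional and has finite global dimension, then $\gd A$ and $\gd\Gamma$ are both finite or both infinite, and they applied this to the Cartan determinant. They observed that a converse needs a hypothesis on $e$, as the case $e=1$ shows. The \emph{Ext-quiver} $Q_e$ has as vertices the simple summands $S_1,\ldots,S_n$ of $S_e$, with an arrow $i\to j$ when $\Ext^1_A(S_i,S_j)\neq0$. The idempotent $e$ is \emph{acyclic} if $Q_e$ has no oriented cycle. The following is \cite[Conjecture 4.7]{IP2}, where it is stated for semiperfect Noetherian rings.

\begin{Conjec}
If $e$ is acyclic and $\gd A$ and $\gd\Gamma$ are finite, then $\gd Y(e)$ is finite.
\end{Conjec}

The conjecture is proved in \cite{IP2} when $A$ is finite dimensional and positively graded and $S_e$ has a linear projective resolution, and so for finite dimensional Koszul algebras. Klapproth \cite{Kla} proved it for every primitive $e$, and more generally when all the idempotent subrings lying between $\Gamma$ and $A$ have finite global dimension. Our first result disproves the conjecture. It shows that the quiver with one vertex is the only one for which the conjecture holds.

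\begin{Theor}
Let $\Delta$ be a finite quiver with at least two vertices, without oriented cycles or parallel arrows. There exist $A$ and $e$ with $Q_e=\Delta$ such that $\gd A$ and $\gd\Gamma$ are finite and $\gd Y(e)$ is infinite.
\end{Theor}

We deduce this from a description of the algebras $Y(e)$ that do occur. Recall that the cobar construction of a finite dimensional graded algebra $Y$ is a path algebra with a differential $\partial_2$ sending each arrow to a combination of paths of length two. Its homology is finite dimensional exactly when $\gd Y$ is finite. The correct form of the conjecture is obtained by allowing longer paths in the differential. In other words, one has to allow higher multiplications on $Y$.

\begin{Theor}
Let $Y=\bigoplus_{i\ge0}Y^i$ be a finite dimensional graded algebra with $Y^0=k^n$, such that the quiver of $Y^1$ has no oriented cycle. Then $Y\cong Y(e)$ for some $A$ and $e$ with $\gd A$ and $\gd\Gamma$ finite if and only if $\partial_2$ can be completed, by terms of length at least three, to a differential with finite dimensional homology.
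\end{Theor}

This class of algebras is very large. In particular, the conjecture cannot be repaired by requiring $S_e$ to have no self-extensions in some fixed range of degrees.

\begin{Theor}
Let $\Lambda=\bigoplus_{i\ge0}\Lambda^i$ be a finite dimensional graded algebra such that $\Lambda^0$ is a product of copies of $k$, and let $m\ge1$. There exist $A$ and $e$, with $\gd A$ and $\gd\Gamma$ finite and $\Ext^i_A(S_e,S_e)=0$ for $1\le i\le m$, and an idempotent $f$ of $Y=Y(e)$, such that
$$fYf\cong Y/Y(1-f)Y\cong\Lambda.$$
If $\gd\Lambda$ is infinite, then so is $\gd Y$.
\end{Theor}

These are Theorems \ref{quivers}, \ref{classification} and \ref{universal}. What does survive from the primitive case is a restriction on the top degree of $Y(e)$, given in Proposition \ref{top}. The idea of attaching a differential graded algebra to the pair $(A,e)$ is well known; see \cite{KY,BCL}. Our main task is to go in the opposite direction while keeping both global dimensions finite.

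\medskip

A reader who only wants a counterexample can turn to Section \ref{examples}, which is independent of the rest. It contains a Nakayama algebra of dimension $16$ and global dimension two with $\Gamma=k$. We also show there that, even for $e$ acyclic and $\gd A=2$, the graded algebra $Y(e)$ does not determine whether $\gd\Gamma$ is finite.

\section{Idempotent subalgebras}

Modules are right modules, and paths are composed from left to right. In this section, $A$ is basic and finite dimensional, and $e=e_1+\cdots+e_n$ is a sum of orthogonal primitive idempotents with corresponding simple modules $S_1,\ldots,S_n$. We write $D^b(A)$ for the bounded derived category of the category $\mmod A$ of finite dimensional modules. We identify $Y(e)$ with $\bigoplus_r\Hom(S_e,S_e[r])$, the product being composition.

The functor $F:\mmod A\to\mmod\Gamma$ given by $F(M)=M(1-e)$ is exact, and it is essentially surjective because $F(L\otimes_\Gamma(1-e)A)\cong L$. Let $\D_e$ be the full subcategory of $D^b(A)$ formed by the complexes $Z$ with $F(Z)$ exact. The composition factors of the cohomology of such a complex are among the $S_j$.

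\begin{Lemma}\label{reflection}
Suppose that $\gd\Gamma$ is finite. For each $j$, there is a bounded complex of projective modules $X_j\in\D_e$, concentrated in non-positive degrees, such that $H^0(X_j)=e_jA/e_jA(1-e)A$ and
$$\Hom(X_j,Z[i])\cong H^i(Z)e_j$$
for all $i$, naturally in $Z\in\D_e$.
\end{Lemma}

\begin{proof}
Let $R$ be a finite projective resolution of the $\Gamma$-module $F(e_jA)$, and let $X_j$ be the cone of the induced morphism $R\otimes_\Gamma(1-e)A\to e_jA$. Applying $F$ to this morphism gives back the resolution, so $X_j\in\D_e$. The terms of $R\otimes_\Gamma(1-e)A$ lie in ${\rm add}((1-e)A)$, so this complex has no nonzero morphism to an object of $\D_e$. Hence $\Hom(X_j,Z[i])\cong\Hom(e_jA,Z[i])$.
\end{proof}

We put $X=X_1\oplus\cdots\oplus X_n$. The next statement is the restriction mentioned in the introduction. As in \cite{IP1,BP}, the point is that nothing can cancel in the top degree.

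\begin{Prop}\label{top}
Suppose that $\gd A$ and $\gd\Gamma$ are finite, and let $d$ be maximal with $Y(e)^d\ne0$. If $d>0$, then $\Ext^d_A(S_j,S_e)=0$ for some $j$.
\end{Prop}

\begin{proof}
Let $H=H^{-s}(X)$ be the lowest nonzero cohomology of $X$, and consider the truncation triangle $H[s]\to X\to X'\to H[s+1]$. If $L$ is a module with $F(L)=0$, then $\Ext^i_A(L,S_e)=0$ for $i>d$. Therefore, the last term of the exact sequence
$$\Hom(X,S_e[d+s])\to\Ext^d_A(H,S_e)\to\Hom(X',S_e[d+s+1])$$
vanishes. The first term vanishes by Lemma \ref{reflection}, since $d+s>0$. Thus $\Ext^d_A(H,S_e)=0$. Let $S_j$ be a simple submodule of $H$. As $\Ext^{d+1}_A(H/S_j,S_e)=0$, we obtain $\Ext^d_A(S_j,S_e)=0$.
\end{proof}

For $n=1$, this forces $d=0$, which is the finite dimensional case of the theorems of \cite{IP1,Kla} on primitive idempotents. We will need one more property of $X$.

\begin{Lemma}\label{generation}
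Suppose that $\gd A$ and $\gd\Gamma$ are finite and that $\End_A(S_j)=k$ for all $j$. Then $\D_e$ is generated by $X_1,\ldots,X_n$ as a triangulated category.
\end{Lemma}

\begin{proof}
For $Z\in\D_e$, the number $h(Z)=\sum_i\dim\Hom(Z,S_e[i])$ is finite, and we use induction on it. Assume $Z\neq0$, and let $H^t(Z)$ be its highest nonzero cohomology. A simple quotient $S_j$ of $H^t(Z)$ gives a morphism $g:Z\to S_j[-t]$ with $H^t(g)$ surjective. In particular, $h(Z)>0$. By Lemma \ref{reflection}, there is $u:X_j[-t]\to Z$ with $gu\ne0$, and $h(X_j)=1$. It follows that $\Hom(u,S_e[i])$ is surjective for all $i$. The cone $Z'$ of $u$ therefore satisfies $h(Z')=h(Z)-1$.
\end{proof}

\section{Differential graded path algebras}

The material of this section is a version with several vertices of constructions of Adams and Hilton \cite{Adams,AH}. We give the details in order to fix the signs. For derived categories of differential graded (dg) algebras, we refer to \cite{Keller}.

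\medskip

Let $K=k^n$, with primitive idempotents $\ep_1,\ldots,\ep_n$. By a \emph{dg path algebra} we mean a pair $(T,\partial)$ of the following kind. The algebra $T$ is the path algebra of a graded quiver with vertices $1,\ldots,n$. The arrows have non-negative degrees, there are finitely many in each degree, and there is no oriented cycle of degree zero. Thus each homogeneous component $T_i$ is finite dimensional. We write $V$ for the span of the arrows and $T^+=V\otimes_KT$ for the ideal it generates. The map $\partial$ has degree $-1$ and satisfies
$$\partial^2=0,\qquad\partial K=0,\qquad\partial V\subseteq T^+,\qquad\partial(ab)=(\partial a)b+(-1)^{|a|}a\,\partial b.$$
We decompose $\partial=\partial_1+\partial_2+\cdots$, where the derivation $\partial_l$ sends arrows to combinations of paths of length $l$. We say that $T$ is \emph{minimal} if $\partial_1=0$, and \emph{finite} if $V$ is finite dimensional.

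Dg $T$-modules are graded homologically, so that $K[r]$ is concentrated in degree $r$, and $D(T)$ denotes their derived category. We put
$$E(T)=\textstyle\bigoplus_r\Hom_{D(T)}(K,K[r]).$$
Let $V^\vee$ be the graded $K$-bimodule whose component of degree $r$ is the space of right $K$-linear maps $V_{r-1}\to K$, with $(a\varphi b)(v)=a\varphi(bv)$ for $a,b\in K$. For $\varphi,\psi\in V^\vee$ with $\varphi$ of degree $r$, and for $v\in V$ with $\partial_2v=\sum v'v''$, we set
\begin{equation}\label{dual}
(\delta\varphi)(v)=(-1)^r\varphi(\partial_1v),\qquad(\psi\varphi)(v)=(-1)^{r+1}\textstyle\sum\psi\bigl(\varphi(v')v''\bigr).
\end{equation}

\begin{Lemma}\label{extalgebra}
We have $E(T)\cong K\oplus H(V^\vee,\delta)$, with the product induced by \eqref{dual}. In particular, $E(T)$ is finite dimensional if $T$ is finite.
\end{Lemma}

\begin{proof}
Let $R=T\oplus sT^+$ be the cone of the inclusion $T^+\to T$. Here $s$ raises degrees by one, and $d(a+sb)=\partial a+b-s\partial b$. The projection $R\to K$ is a quasi-isomorphism. The submodules $T\oplus sV_{<p}T$, for $p\ge0$, form an exhaustive filtration of $R$ whose factors are direct sums of shifts of the $\ep_jT$. Hence $E(T)$ is the cohomology of $\Hom_T(R,K)=K\oplus V^\vee$. The differential of this complex is zero on $K$ and is $\delta$ on $V^\vee$.

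Let $\varphi\in V^\vee$ be a cocycle of degree $r$. Define right $T$-linear maps $\iota,\kappa:T^+\to T$ by
$$\iota(vt)=\varphi(v)t,\qquad\kappa=-\partial\iota-(-1)^r\iota\partial.$$
We have $\kappa(v)=(-1)^{r+1}\iota(\partial v)$, which lies in $T^+$ since $\varphi\partial_1=0$. So we may define $g:R\to R$ by $g(a+sb)=\iota(b)+s\kappa(b)$. Using $\partial\kappa=(-1)^r\kappa\partial$, we get $dg=(-1)^rgd$. Thus $g$ is a morphism $R\to R[r]$ lifting $\varphi$. Its composite with $\psi\in V^\vee$ sends $sv$ to the value of $\psi$ on the length one part of $\kappa(v)$, which is the expression in \eqref{dual}. Finally, the elements of $K$ lift to left multiplications on $R$, and this gives the stated bimodule structure.
\end{proof}

Now let $W=\bigoplus_{i\ge0}W^i$ be a finite dimensional graded algebra with $W^0=K$. We say that $W$ is \emph{acyclic in degree one} if the quiver of the $K$-bimodule $W^1$ has no oriented cycle. Assume this, and assume that $W$ is a dg algebra with a differential $\delta$ of degree $+1$ vanishing on $K$. We allow $\delta=0$. Choose $V$ with $V^\vee=W^{>0}$, and use \eqref{dual} to define $\partial_1$ and $\partial_2$ on the tensor algebra $T$ of $V$ over $K$.

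To see that $\partial_1+\partial_2$ has square zero, take $\varphi,\psi,\chi\in W^{>0}$, with $\psi$ of degree $q$. Pair $\varphi$, $\psi$ and $\chi$ with the first, second and third arrow of a path. The components of $(\partial_1+\partial_2)^2v$ of lengths one, two and three then give, up to sign, the values at $v$ of
$$\delta^2\varphi,\qquad\delta(\psi\varphi)-(\delta\psi)\varphi-(-1)^q\psi\,\delta\varphi,\qquad\chi(\psi\varphi)-(\chi\psi)\varphi,$$
and these vanish. We obtain a finite dg path algebra $\Omega W$, the \emph{cobar construction} of $W$.

\begin{Lemma}\label{cobar}
Let $W$ be as above.
\begin{enumerate}[$(1)$]
\item We have $E(\Omega W)\cong H(W)$ as graded algebras.
\item If the underlying algebra of $W$ has finite global dimension, then $H(\Omega W)$ is finite dimensional. The converse holds when $\delta=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (1) is Lemma \ref{extalgebra}. The complex $(T,\partial_2)$ is the graded dual of the reduced bar complex of the underlying algebra of $W$. Its homology is thus dual to ${\rm Tor}^W_*(K,K)$, which is finite dimensional if and only if $\gd W$ is finite. This settles the case $\delta=0$. In general, define the weight of a path to be its degree plus its length. Then $\partial_2$ preserves the weight and $\partial_1$ lowers it. The filtration by weight is finite in each degree, and the associated graded complex is $(T,\partial_2)$. Therefore $\dim H(\Omega W)\le\dim H(T,\partial_2)$.
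\end{proof}

We end with truncations. For a dg $T$-module $M$, the subspace $M_{>p}+\partial M_{p+1}$ is a dg submodule. The quotient $\tau_{\le p}M$ has the same homology as $M$ in degrees at most $p$, and no other homology. If $H(M)$ vanishes in degrees less than $p$, then the submodule $H_p(M)[p]$ of $\tau_{\le p}M$ is quasi-isomorphic to it. This gives a morphism $M\to H_p(M)[p]$ in $D(T)$ inducing the identity on $H_p$.

\begin{Lemma}\label{nakayama}
Let $M$ be a dg $T$-module with $H(M)$ nonzero and finite dimensional, and let $p$ be minimal with $H_p(M)\ne0$. Then $\Hom_{D(T)}(M,K[r])=0$ for $r<p$, and for some $j$ there is a morphism $M\to\ep_jK[p]$ in $D(T)$ which is surjective on homology.
\end{Lemma}

\begin{proof}
The first part holds because $M$ has a semi-free resolution with generators in degrees at least $p$. For the second, compose $M\to H_p(M)[p]$ with the projection onto a simple quotient of the $T_0$-module $H_p(M)$. Since $T_0$ is the path algebra of an acyclic quiver, this quotient is some $\ep_jK$.
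\end{proof}

\section{Homological dimensions}

Throughout this section, $T$ is a finite dg path algebra with $H(T)$ finite dimensional. We fix $N\ge1$ such that $H_i(T)=0$ for $i>N$. Our goal is to realize $E(T)$ as an algebra $Y(e)$. We use the familiar device of treating the differential of a dg module as one more operator in an ordinary algebra; compare \cite{Qi}.

\medskip

Let $\C$ be the abelian category of finite dimensional dg $T$-modules concentrated in degrees $0,\ldots,N$, with the $T$-linear chain maps of degree zero as morphisms. An object of $\C$ is \emph{exact} if its homology vanishes.

If $M\in\C$ is nonzero, its highest nonzero component contains an element $x=x\ep_j\ne0$ with $xT^+=0$. The Leibniz rule gives $(\partial x)T^+=0$, so one of $x$ and $\partial x$ spans a one dimensional submodule. Hence the simple objects of $\C$ are the $\ep_jK[p]$ with $1\le j\le n$ and $0\le p\le N$.

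The exact functor $M\mapsto M_p\ep_j$ on $\C$ is represented by an object $P(j,p)$. For $p=0$, we have $P(j,0)=\tau_{\le N}(\ep_jT)$, which is quasi-isomorphic to $\ep_jT$ by the choice of $N$. For $p\ge1$, we have
$$P(j,p)=\tau_{\le N}\bigl(yT\oplus(\partial y)T\bigr),$$
where $y=y\ep_j$ is a free generator of degree $p$. This is the truncation of a contractible module, so it is exact. Each $P(j,p)$ is projective in $\C$, with simple top $\ep_jK[p]$. We put
$$A=\End_\C\Bigl(\textstyle\bigoplus_{j,p}P(j,p)\Bigr).$$
Then $A$ is a basic finite dimensional algebra, and we identify $\C$ with $\mmod A$. We let $e$ be the projection onto $\bigoplus_jP(j,0)$. Thus $S_e$ is $K$, placed in degree zero.

A bounded complex of objects of $\C$ has a total dg module. This defines a triangle functor $\Tot:D^b(A)\to D(T)$ which sends each $M\in\C$ to itself.

\begin{Lemma}\label{comparison}
For $C\in D^b(A)$ and $r\in\Z$, the map
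$$\theta^r_C:\Hom_{D^b(A)}(C,S_e[r])\to\Hom_{D(T)}(\Tot C,K[r])$$
induced by ${\rm Tot}$ is bijective. In particular, $Y(e)\cong E(T)$ as graded algebras.
\end{Lemma}

\begin{proof}
If $C=P(j,p)$ with $p\ge1$, both sides vanish. If $C=P(j,0)$, both sides vanish for $r\ne0$, and for $r=0$ both are spanned by the projection onto $\ep_jK$. So the statement holds for projective modules.

For $M\in\C$, both sides vanish when $r<0$, by Lemma \ref{nakayama}. Let $r\ge0$, and assume that $\theta^{r-1}$ is bijective on all of $\C$. Choose an exact sequence $0\to M'\to P\to M\to0$ with $P$ projective. The maps
$$\theta^{r-1}_P,\quad\theta^{r-1}_{M'},\quad\theta^r_M,\quad\theta^r_P,\quad\theta^r_{M'}$$
form a morphism of exact sequences, and the first, second and fourth are bijective. Hence $\theta^r_M$ is injective. As $M$ is arbitrary, $\theta^r_{M'}$ is injective too, and it follows that $\theta^r_M$ is surjective. This proves the statement for modules. Since these generate $D^b(A)$, the five lemma gives it in general.
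\end{proof}

\begin{Lemma}\label{exact}
Every exact object of $\C$ has finite projective dimension.
\end{Lemma}

\begin{proof}
Number the vertices so that each arrow of degree zero goes from a smaller vertex to a larger one. For $M\ne0$, let $\mu(M)$ be the lexicographically least pair $(i,j)$ with $M_i\ep_j\neq0$. There are finitely many such pairs. So it suffices, for $M$ exact and nonzero, to find an epimorphism $P\to M$, with $P$ projective, whose kernel $M'$ is exact and is either zero or satisfies $\mu(M')>\mu(M)$.

Let $\mu(M)=(i,j)$. Exactness gives $i<N$, and there is a $K$-submodule $U$ of $M_{i+1}$ such that $M_{i+1}=U\oplus\partial M_{i+2}$ and $\partial:U\to M_i$ is bijective. Choose bases of the spaces $U\ep_l$, and of the spaces $M_p\ep_l$ for $p\ge i+2$. These elements generate $M$. They define an epimorphism $P\to M$, where $P$ is a direct sum of objects $P(l,p)$ with $p\ge i+1$. In particular, $P$ is exact, and hence so is $M'$.

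The module $P$ vanishes in degrees less than $i$. We have $P_i=\bigoplus(\partial y)T_0$, where $y$ runs over the generators coming from $U$. These generators lie at vertices $l\ge j$. By the numbering of the vertices, $P_i\ep_l=0$ for $l<j$, and $P_i\ep_j$ has as a basis the $\partial y$ with $y$ at the vertex $j$. So $P_i\ep_j\to M_i\ep_j$ is bijective, as required.
\end{proof}

\begin{Prop}\label{realization}
Both $A$ and $\Gamma=(1-e)A(1-e)$ have finite global dimension, and $Y(e)\cong E(T)$.
\end{Prop}

\begin{proof}
The last statement is in Lemma \ref{comparison}. Let $M\in\C$. Its composition factors are of the form $\ep_jK[p]$ and $E(T)$ is finite dimensional, so $\Hom_{D(T)}(M,K[r])=0$ for $r$ large. By Lemma \ref{comparison}, the same holds for $\Ext^r_A(M,S_e)$. Thus a sufficiently high syzygy $L$ in the minimal projective resolution of $M$ satisfies $\Ext^r_A(L,S_e)=0$ for all $r\ge0$. By Lemmas \ref{comparison} and \ref{nakayama}, $L$ is exact. Lemma \ref{exact} now shows that $M$ has finite projective dimension. Hence $\gd A$ is finite.

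Next, we show that for each $C\in D^b(A)$, the object $F(C)$ is isomorphic to a bounded complex of projective $\Gamma$-modules. We use induction on $\dim H(\Tot C)$. If this number is zero, then $\Hom(C,S_e[r])=0$ for all $r$, by Lemma \ref{comparison}. Represent $C$ by a bounded complex of projective modules with radical differentials. Its terms then lie in ${\rm add}((1-e)A)$, and $F$ sends them to projective modules.

Otherwise, Lemmas \ref{nakayama} and \ref{comparison} give a morphism $g:C\to S_j[p]$ in $D^b(A)$ such that $\Tot g$ is surjective on homology. Complete it to a triangle
$$C'\to C\stackrel{g}{\to}S_j[p]\to C'[1].$$
Then $\dim H(\Tot C')=\dim H(\Tot C)-1$, while $F(C')\cong F(C)$ because $F(S_j)=0$. This completes the induction. Since $F$ is essentially surjective on modules, $\gd\Gamma$ is finite.
\end{proof}

Together with Lemma \ref{cobar}, this yields the following.

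\begin{Cor}\label{cohomology}
Let $W$ be a finite dimensional non-negatively graded algebra of finite global dimension, with $W^0=K$, which is acyclic in degree one. Let $\delta$ be a differential of degree $+1$, vanishing on $K$, which makes $W$ a dg algebra. Then $H(W)\cong Y(e)$ for some $A$ and $e$ with $\gd A$ and $\gd\Gamma$ finite.
\end{Cor}

\section{The conjecture}

We first show that Proposition \ref{realization} accounts for all the algebras $Y(e)$ in question. This uses minimal models, as in \cite{BL}. Since we allow arrows of degree zero, we include the construction.

\begin{Lemma}\label{model}
Let $B$ be a finite dimensional dg algebra, graded homologically, which contains $K$ as a unital subalgebra of cycles of degree zero. Assume that $H_i(B)=0$ for $i<0$, that $H_0(B)=K\oplus\rad H_0(B)$, and that the quiver of $H_0(B)$ has no oriented cycle. Then there is a quasi-isomorphism $T\to B$, restricting to the identity on $K$, with $T$ a minimal dg path algebra.
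\end{Lemma}

\begin{proof}
We construct an increasing sequence of minimal dg path algebras $T^{(p)}$, with arrows of degree at most $p$, and compatible morphisms $T^{(p)}\to B$. They will have the following properties: the map on $H_i$ is bijective for $i<p$ and surjective for $i=p$, and every cycle of degree $p$ whose class is sent to zero is a combination of paths of length at least two. The union of the $T^{(p)}$ then proves the lemma.

Let $T^{(0)}=T_0$ be the path algebra of the quiver of $H_0(B)$. An admissible presentation $T_0\to H_0(B)$ lifts to a morphism $T_0\to B$, which has the required properties.

Suppose that $T^{(p)}$ is given. Choose a projective cover $T_0\otimes_KV'\otimes_KT_0$ of the $T_0$-bimodule $\ker(H_p(T^{(p)})\to H_p(B))$. Adjoin a basis of $V'$ as arrows of degree $p+1$, whose differentials are cycles representing the corresponding classes. Send these arrows to elements of $B$ having the images of those cycles as boundaries. We get a minimal dg path algebra $T'$ and a morphism $T'\to B$ which is bijective on $H_i$ for $i\le p$. Next, choose a projective cover $T_0\otimes_KV''\otimes_KT_0$ of the cokernel of $H_{p+1}(T')\to H_{p+1}(B)$. Adjoin a basis of $V''$ as arrows of degree $p+1$ with zero differential, and send them to representing cycles. This defines $T^{(p+1)}\to B$, which is surjective on $H_{p+1}$.

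Let $z$ be a cycle of degree $p+1$ whose class is sent to zero. Write $z=z_0+z'+z''$ with $z_0\in T^{(p)}$, $z'\in T_0V'T_0$ and $z''\in T_0V''T_0$. For degree reasons, $z_0$ only involves paths of length at least two. Since $\partial z'=-\partial z_0$, the element $z'$ lies in the kernel of the first projective cover. Since $z_0+z'$ is a cycle of $T'$, the element $z''$ lies in the kernel of the second. These kernels are contained in the radicals, so $z'$ and $z''$ also only involve paths of length at least two.
\end{proof}

\begin{Theo}\label{classification}
Let $Y$ be a finite dimensional non-negatively graded algebra with $Y^0=K$, which is acyclic in degree one, and let $\Omega Y=(T,\partial_2)$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item There are a basic finite dimensional algebra $A$ and an idempotent $e$ such that $\gd A$ and $\gd\Gamma$ are finite and $Y(e)\cong Y$ as graded algebras.
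\item There is a differential $\partial=\partial_2+\partial_3+\cdots$ making $T$ a dg path algebra with $H(T,\partial)$ finite dimensional.
\end{enumerate}
Moreover, $\gd Y$ is finite if and only if one can take $\partial=\partial_2$ in $(2)$.
\end{Theo}

\begin{proof}
The last statement is Lemma \ref{cobar}(2). If (2) holds, then $E(T,\partial)\cong Y$ by Lemma \ref{extalgebra}, and Proposition \ref{realization} gives (1).

Assume (1). Let $X=\bigoplus_jX_j$ be the complex of Lemma \ref{reflection} and let $B$ be its dg endomorphism algebra. The projections onto the $X_j$ span a copy of $K$ in $B$. By Lemma \ref{reflection}, we have $H_i(B)\cong H^{-i}(X)e$, which vanishes for $i<0$. Put $\bar A=A/A(1-e)A$, so that $H^0(X)\cong\bar A$ as a module. By the same lemma, taking $H^0$ gives an isomorphism of algebras $H_0(B)\cong\End_A(\bar A)=\bar A$. The category $\mmod\bar A$ is closed under extensions in $\mmod A$. Hence the quiver of $\bar A$ is $Q_e$, up to multiplicities of arrows, and it has no oriented cycle.

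Let $T'\to B$ be given by Lemma \ref{model}. The functor $\Hom_A(X,-):D^b(A)\to D(T')$ sends $X$ to $B\cong T'$ and induces bijections on the spaces $\Hom(X,X[i])$. It is therefore fully faithful on the thick subcategory generated by $X$, which contains $S_e$ by Lemma \ref{generation}. The image of $S_e$ has homology only in degree zero, where it is the $\bar A$-module $K$. So this image is isomorphic to $K$ in $D(T')$, and $Y\cong E(T')$.

Let $V'$ be the span of the arrows of $T'$. Since $T'$ is minimal, Lemma \ref{extalgebra} identifies $Y$ with $K\oplus(V')^\vee$, with the product \eqref{dual}. This says that $T'$, equipped with the quadratic part of its differential, is $\Omega Y$. As $H(T')\cong H(B)$ is finite dimensional, (2) follows.
\end{proof}

We now disprove the conjecture. For a finite dimensional non-negatively graded algebra $Y$ with $Y^0=K$, let $C_Y(t)$ be the matrix with entries $\sum_r\dim(\ep_iY^r\ep_j)t^r$. If $\gd Y$ is finite, then the graded projective resolutions of the simple modules give an inverse of $C_Y(t)$ over $\Z[t]$. Since $C_Y(0)$ is the identity, this forces $\det C_Y(t)=1$. This argument is due to Wilson \cite{Wilson}.

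\begin{Theo}\label{quivers}
Let $\Delta$ be a quiver with vertices $1,\ldots,n$, where $n\ge2$, without oriented cycles or parallel arrows, and let $q\ge2$. There are a basic finite dimensional algebra $A$ and an idempotent $e$ such that $\gd A$ and $\gd\Gamma$ are finite, $Q_e=\Delta$, $\Ext^i_A(S_e,S_e)=0$ for $1<i<q$, and
$$\det C_{Y(e)}(t)=1+t^{4q-1}+t^{4q}.$$
In particular, $\gd Y(e)$ is infinite.
\end{Theo}

\begin{proof}
Take the opposite quiver $\Delta^{\rm op}$, with its arrows in degree one. Add arrows $a,c,z:1\to2$ and $b:2\to1$, with $a,b,c$ of degree $q$ and $z$ of degree $3q-1$. Let $W$ be the quotient of the path algebra by the relations
$$ba=cb=zb=0,\qquad\alpha\beta=0\quad(\alpha\text{ an arrow of }\Delta^{\rm op},\ \beta\text{ any arrow}).$$
The subalgebra $W'$ generated by $K$ and $a,b,c,z$ has a basis formed by the trivial paths and
$$a,\quad b,\quad c,\quad z,\quad ab,\quad bc,\quad bz,\quad abc,\quad abz.$$
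We have $W=W'\otimes_K(K\oplus U)$, where $U$ is the span of the arrows of $\Delta^{\rm op}$.

The radical of $W$ is the direct sum of the right ideals $\alpha W$, with $\alpha$ an arrow. The first syzygy of $\alpha W$ is the direct sum of the $\beta W$ for which $\alpha\beta$ is a relation. List the arrows by taking first those of $\Delta^{\rm op}$, in an order compatible with paths, and then $c,z,b,a$. In each relation $\alpha\beta$, the arrow $\beta$ comes later than $\alpha$. Hence $\gd W$ is finite.

Let $\delta$ be the graded derivation with $\delta z=abc$ which vanishes on $K$ and on the other arrows. It respects the relations, since $abcb=0$ and $\alpha abc=0$ for $\alpha$ in $\Delta^{\rm op}$. It has degree $+1$ and square zero. By Corollary \ref{cohomology}, we have $H(W)\cong Y(e)$ for some $A$ and $e$ with $\gd A$ and $\gd\Gamma$ finite.

Since $ba=0$, we have $\delta(bz)=\delta(abz)=0$. So a basis of $H(W')$ is obtained by deleting $z$ and $abc$ from the basis above, and $H(W)=H(W')\otimes_K(K\oplus U)$. In particular, $Y(e)^1=U$ and $Y(e)^i=0$ for $1<i<q$. As $\Ext^1_A(S_i,S_j)=\ep_jY(e)^1\ep_i$, we get $Q_e=\Delta$. The factor $K\oplus U$ contributes $1$ to the determinant, because $\Delta$ has no oriented cycle. With $x=t^q$ and $y=t^{3q-1}$, we find
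$$\det C_{Y(e)}(t)=\det\begin{pmatrix}1+x^2&2x+x^2y\\ x&1+x^2+xy\end{pmatrix}=1+xy+x^4.\qedhere$$
\end{proof}

The algebra $W'$ is a variant of Green's algebras with two simple modules \cite{Green}. Differentials on algebras of this kind were used by Orlov \cite{Orlov} to construct smooth dg algebras.

\medskip

For our last theorem, we use the following result of Auslander \cite{Aus}: if $\Lambda$ is a finite dimensional algebra with radical $J$ and $J^\ell=0$, then $\End_\Lambda(\bigoplus_{t=1}^\ell\Lambda/J^t)$ has finite global dimension.

\begin{Theo}\label{universal}
Let $\Lambda$ be a finite dimensional non-negatively graded algebra such that $\Lambda^0$ is a product of copies of $k$, and let $m\ge1$. There are a basic finite dimensional algebra $A$ and an idempotent $e$, with $\gd A$ and $\gd\Gamma$ finite, such that $Y=Y(e)$ has the following properties.
\begin{enumerate}[$(1)$]
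\item We have $Y^i=0$ for $1\le i\le m$.
\item There is an idempotent $f\in Y^0$ with $fYf\cong\Lambda$ and $fY(1-f)Yf=0$. In particular, $Y/Y(1-f)Y\cong\Lambda$.
\item We have $\gd Y\ge\gd\Lambda$.
\end{enumerate}
\end{Theo}

\begin{proof}
We first embed $\Lambda$ in a graded algebra of finite global dimension. Let $J=\Lambda^{>0}$, with $J^\ell=0$, and let $f_1,\ldots,f_r$ be the primitive idempotents of $\Lambda^0$. Put $M_{i,t}=f_i\Lambda/f_iJ^t$, where $t$ runs from $1$ to the Loewy length of $f_i\Lambda$. Let $W=\End_\Lambda(\bigoplus M_{i,t})$. By Auslander's result, $\gd W$ is finite. If $f$ is the projection onto the projective summands, then $fWf\cong\Lambda$.

A nonzero homogeneous map $M_{i,t}\to M_{i',t'}$ has degree $d\ge0$. If $d=0$, then $i=i'$, $t\ge t'$, and the map is a scalar multiple of the canonical projection. Give a homogeneous map of degree $d$ the new degree $(2m+1)(\ell d+t-t')$. This is a grading of $W$ in which $W^0$ is spanned by the identities of the $M_{i,t}$, and all other components have degree at least $2m+1$. By Lemma \ref{cobar}, $T=\Omega W$ has finite dimensional homology. Its differential is quadratic and its arrows have degree at least $2m$.

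We now modify $T$. Replace each vertex $u$ not belonging to $f$ by two vertices $u^-,u^+$ and an arrow $x_u:u^-\to u^+$ of degree $m$. If $u$ belongs to $f$, put $u^-=u^+=u$ and let $x_u$ be the trivial path. Replace each arrow $v:u\to w$ of $T$ by an arrow $\tilde v:u^+\to w^-$ of degree $|v|-|x_w|$. Let $\tilde T$ be the resulting path algebra. For a path $p=v_1\cdots v_l$ of $T$ with $l\ge1$ and inner vertices $u_1,\ldots,u_{l-1}$, put
$$\tilde p=\tilde v_1x_{u_1}\tilde v_2\cdots x_{u_{l-1}}\tilde v_l,$$
and extend this notation linearly to $T^+$. Define $\partial x_u=0$ and $\partial\tilde v=\widetilde{\partial v}$. Since $\tilde vx_w$ has the same degree as $v$, the Leibniz rule gives $\partial\tilde p=\widetilde{\partial p}$. So $\partial^2=0$, and $\tilde T$ is a finite minimal dg path algebra whose arrows have degree at least $m$.

Apart from the trivial paths and the $x_u$, each path of $\tilde T$ is obtained from a unique $\tilde p$ by possibly adding an arrow $x_u$ at either end. Hence, as a complex, $\tilde T$ is the direct sum of a finite dimensional space and of finitely many shifts of the complexes $\ep_uT^+\ep_w$. Therefore $H(\tilde T)$ is finite dimensional. Proposition \ref{realization} gives $A$ and $e$ with $Y=Y(e)\cong E(\tilde T)$, and (1) follows from Lemma \ref{extalgebra}.

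The quadratic part of $\partial\tilde v$ consists of the terms $\tilde v'\tilde v''$ for which $v'v''$ is a term of $\partial v$ whose middle vertex belongs to $f$. The other terms of $\partial v$ become paths of length three. Moreover, the arrows between vertices of $f$ have kept their degrees. By \eqref{dual}, we get $fYf\cong fWf\cong\Lambda$ and $fY(1-f)Yf=0$. This proves (2).

Finally, by (2), the subalgebra $\Lambda'=fYf\oplus(1-f)Y^0$ of $Y$ has a complement which is an ideal, namely $fY(1-f)\oplus(1-f)Yf\oplus(1-f)Y^{>0}(1-f)$. So there are algebra morphisms $\Lambda'\to Y\to\Lambda'$ whose composite is the identity. Restriction of scalars along them shows that $\Ext^i_{\Lambda'}(M,M')$ is a direct summand of $\Ext^i_Y(M,M')$ for all $\Lambda'$-modules $M,M'$. Since $\Lambda'$ is the product of $\Lambda$ and copies of $k$, this proves (3).
\end{proof}

\section{Examples}\label{examples}

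\subsection{A Nakayama algebra}
Let $A$ be given by the oriented cycle
$$1\stackrel{\alpha_1}{\longrightarrow}2\stackrel{\alpha_2}{\longrightarrow}3\stackrel{\alpha_3}{\longrightarrow}4\stackrel{\alpha_4}{\longrightarrow}5\stackrel{\alpha_5}{\longrightarrow}1$$
with the relations $\alpha_1\alpha_2\alpha_3=0$ and $\alpha_4\alpha_5=0$. The indecomposable projective modules $P_1,\ldots,P_5$ are uniserial, with composition factors
$$(1,2,3),\quad(2,3,4,5),\quad(3,4,5),\quad(4,5),\quad(5,1,2,3),$$
listed from the top. We have $\rad P_2\cong P_3$, $\rad P_3\cong P_4$ and $\rad P_5\cong P_1$. The two remaining simple modules have the resolutions
$$0\to P_4\to P_2\to P_1\to S_1\to0,\qquad0\to P_1\to P_5\to P_4\to S_4\to0.$$
Thus $\gd A=2$. Take $e=e_1+e_2+e_3+e_4$. Then $\Gamma=e_5Ae_5=k$, and $Q_e$ is the acyclic quiver $1\to2\to3\to4$.

In positive degrees, $Y(e)$ is the sum of the one dimensional spaces
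$$\Ext^1_A(S_i,S_{i+1})\quad(i=1,2,3),\qquad\Ext^2_A(S_1,S_4),\qquad\Ext^2_A(S_4,S_1).$$
Since $\Ext^2_A(S_1,S_3)=\Ext^2_A(S_2,S_4)=0$ and $\gd A=2$, the radical of $Y(e)$ has square zero. The two classes of degree two form an oriented cycle in its quiver. Each of the simple $Y(e)$-modules at the vertices $1$ and $4$ is therefore a direct summand of the first syzygy of the other, and $\gd Y(e)$ is infinite.

\subsection{The same Yoneda algebra with $\gd\Gamma$ infinite}
Add to the quiver above a vertex $6$ and arrows $\beta_1:1\to6$ and $\beta_2:6\to4$. Let $A'$ be given by this quiver with only the relations $\beta_1\beta_2=0$ and $\alpha_4\alpha_5=0$. Every sufficiently long path contains $\alpha_4\alpha_5$, so $A'$ is finite dimensional. We have resolutions
$$0\to P_4\to P_2\oplus P_6\to P_1\to S_1\to0,\qquad0\to P_1\to P_5\to P_4\to S_4\to0,$$
and the other simple modules have projective dimension one. So $\gd A'=2$. For $e'=e_1+e_2+e_3+e_4$, the nonzero Ext spaces between the summands of $S_{e'}$ are those listed above. Hence $e'$ is acyclic and $Y(e')\cong Y(e)$ as graded algebras.

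The radical of $\Gamma'=(1-e')A'(1-e')$ has the basis
$$\alpha_5\beta_1,\qquad\beta_2\alpha_4,\qquad\alpha_5\alpha_1\alpha_2\alpha_3\alpha_4.$$
It has square zero, and the last element is a loop at the vertex $5$. So $\gd\Gamma'$ is infinite, whereas $\gd\Gamma=0$. This proves the following.

\begin{Cor}
For algebras $A$ of global dimension two and acyclic idempotents $e$, the finiteness of $\gd(1-e)A(1-e)$ is not determined by the graded algebra $Y(e)$.
\end{Cor}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{AH} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{Aus} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{APT} M. Auslander, M. I. Platzeck and G. Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. 332 (1992), 667--692.

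\bibitem{BL} H. J. Baues and J.-M. Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. 225 (1977), 219--242.

\bibitem{BCL} C. Braun, J. Chuang and A. Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. 328 (2018), 555--622.

\bibitem{BP} D. Bravo and C. Paquette, \emph{Idempotent reduction for the finitistic dimension conjecture}, arXiv:1902.00317.

\bibitem{FS} K. R. Fuller and M. Saor\'in, \emph{On the finitistic dimension conjecture for Artinian rings}, Manuscripta Math. 74 (1992), 117--132.

\bibitem{Green} E. L. Green, \emph{Remarks on projective resolutions}, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 259--279.

\bibitem{IP1} C. Ingalls and C. Paquette, \emph{Homological dimensions for co-rank one idempotent subalgebras}, arXiv:1405.5429.

\bibitem{IP2} C. Ingalls and C. Paquette, \emph{Homological behavior of idempotent subalgebras and Ext algebras}, Sci. China Math. 63 (2020), 309--320; arXiv:1703.08725.

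\bibitem{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem{Keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{Kla} C. Klapproth, \emph{A method for constructing minimal projective resolutions over idempotent subrings}, arXiv:2111.03311.

\bibitem{Orlov} D. Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys 78 (2023).

\bibitem{Qi} Y. Qi, \emph{Hopfological algebra}, Compos. Math. 150 (2014), 1--45.

\bibitem{Wilson} G. V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra 85 (1983), 390--398.

\end{thebibliography}

\end{document}
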